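\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\CCS}{CCS}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\Zk}{\Z/k\Z}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\wt}[1]{\widetilde{#1}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
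\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The family index theorem in $\Z/k\Z$ $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K56, 19L10; Secondary 19L41, 58J20}
\keywords{Family index theorem, analytic index, $\Z/k\Z$ $K$-theory, integral Riemann--Roch theorem}

\begin{abstract}
Given a submersion $\pi:X\to B$ with closed spin$^c$ fibers of even dimension, Ho used kernels of perturbed Dirac operators to attach to each cocycle of the odd $\Zk$ $K$-theory of $X$ a cocycle over $B$. We prove that the class of this cocycle is independent of all choices and equals the topological index. This settles the two questions left open in that work. We derive the result from a mod $k$ index theorem for general families of elliptic pseudodifferential operators, and extend it to both degrees and to fibers of any dimension. We also prove a Riemann--Roch--Grothendieck theorem for this index with values in $H^*(B; \Zk)$, which detects classes that are invisible to differential forms and to $\R/\Z$ $K$-theory. For even dimensional fibers, its universal multiplier is optimal in every odd degree below the fiber dimension.
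\end{abstract}
\maketitle

\section{Introduction}\label{s 1}

\subsection{Main results}\label{s 1.1}

Fix a positive integer $k$ and a submersion $\pi:X\to B$ of closed manifolds, with vertical tangent bundle $T^VX$. By Atiyah--Patodi--Singer \cite[\S5]{APS75} and Karoubi \cite[Chapter II]{K08}, a class in $K^{-1}(X; \Zk)$ is given by complex vector bundles $E$ and $F$ and an isomorphism $\alpha:kE\to kF$. When the bundles carry Hermitian metrics and unitary connections and $\alpha$ is an isometry, the triple is written $(\EE, \FF, \alpha)$ and is called a $k$-cocycle.

Suppose $T^VX$ is spin$^c$ and of even rank. From a $k$-cocycle over $X$, Ho \cite[\S6.2]{H24} constructs a $\Z_2$-graded $k$-cocycle $\ind^a_k(\EE, \FF, \alpha)$ over $B$. The main theorem of \cite{H24} is the Riemann--Roch--Grothendieck (RRG) type formula
\begin{equation}\label{eq ho1}
\CCS_k\big(\ind^a_k(\EE, \FF, \alpha)\big)=\int_{X/B}\todd(\nabla^{T^VX})\wedge\CCS_k(\EE, \FF, \alpha)+\wt{\eta}_E-\wt{\eta}_F
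\end{equation}
modulo exact forms. Here $\CCS_k(\EE, \FF, \alpha)=\frac{1}{k}\CS(k\nabla^E, \alpha^*k\nabla^F)$, and $\wt{\eta}_E$ and $\wt{\eta}_F$ are Bismut--Cheeger eta forms. Ho deduces that
\begin{equation}\label{eq ho2}
T\big(\ind^a_k(\EE, \FF, \alpha)\big)=\ind^a_{\R/\Z}\big(T(\EE, \FF, \alpha)\big),
\end{equation}
where $T(\EE, \FF, \alpha)=(\EE-\FF, \CCS_k(\EE, \FF, \alpha))$ lies in Lott's model of $\R/\Z$ $K$-theory and $\ind^a_{\R/\Z}$ is Lott's analytic index \cite{L94}.

Two questions are left open in \cite[\S1.1 and Remark 6.2]{H24}. Does $\ind^a_k$ define a map on $K$-theory classes? Does it satisfy the family index theorem (FIT)? The identities (\ref{eq ho1}) and (\ref{eq ho2}) cannot decide either question, because they survive the addition of certain nonzero classes to the index (Example \ref{exam lens}). Our first main result (Theorem \ref{thm dirac}) answers both.

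\begin{thmx}\label{thm A}
Suppose $T^VX$ is spin$^c$ and of even rank. For every $k$-cocycle $(\EE, \FF, \alpha)$ over $X$, and for all choices made in Ho's construction,
$$\big[\ind^a_k(\EE, \FF, \alpha)\big]=\ind^t_{\Zk}\big([\EE, \FF, \alpha]\big)\quad\textrm{ in }K^{-1}(B; \Zk).$$
In particular, $\ind^a_k$ induces a group homomorphism $K^{-1}(X; \Zk)\to K^{-1}(B; \Zk)$, which depends only on $\pi$ and the topological spin$^c$ structure.
\end{thmx}

Corollary \ref{coro all} removes the restrictions on the degree and on the fiber dimension. Dirac operators and spin$^c$ structures are not needed either. An \emph{elliptic $k$-family} is, in brief, a path $P$ of families of elliptic pseudodifferential operators on the fibers of $\pi$ whose two ends are $k$-fold direct sums $kP_0$ and $kP_1$ (Definition \ref{defi family}). Its principal symbol has a class $\sigma_k(P)\in K^{-1}(T^VX; \Zk)$. Transport in its stabilized kernel bundle defines a class $\ind^a_k(P)\in K^{-1}(B; \Zk)$. Theorem \ref{thm A} is deduced from the second main result (Theorem \ref{thm elliptic}).

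\begin{thmx}\label{thm B}
For every submersion $\pi:X\to B$ of closed manifolds and every elliptic $k$-family $P$ on its fibers,
$$\ind^a_k(P)=\ind^t\big(\sigma_k(P)\big)\quad\textrm{ in }K^{-1}(B; \Zk).$$
\end{thmx}

The RRG theorem that is refined by (\ref{eq ho1}) takes values in the rational vector space $H^{\mathrm{odd}}(B; \R/\Q)$ \cite[Corollary 4]{L94}. Both of its sides therefore vanish on the image of $T$. Theorem \ref{thm A} leads to an RRG theorem that keeps the coefficients $\Zk$. Let
$$m_r=\prod_{p\textrm{ prime}}p^{\lfloor r/(p-1)\rfloor}$$
be the denominator of the $r$-th Todd polynomial $\todd_r$. In \S\ref{s 5.1} we recall classes $\Td_a(T^VX)\in H^{2a}(X; \Z)$ and $\Ch_b(x)\in H^{2b+1}(X; \Zk)$, where $x\in K^{-1}(X; \Zk)$. They play the roles of $m_a$ times the Todd class and $m_b$ times the Chern character.

\begin{thmx}\label{thm C}
Suppose $T^VX$ is spin$^c$ and of rank $2d$. For every $x\in K^{-1}(X; \Zk)$ and $r\geq 0$,
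$$\frac{m_{r+d}}{m_r}\Ch_r\big(\ind^a_k(x)\big)=\sum_{a+b=r+d}\frac{m_{r+d}}{m_am_b}\int_{X/B}\Td_a(T^VX)\cup\Ch_b(x)$$
in $H^{2r+1}(B; \Zk)$.
\end{thmx}

All the coefficients are integers. If every prime factor of $k$ exceeds $r+d+1$, they are units mod $k$ and the formula determines $\Ch_r(\ind^a_k(x))$. Theorem \ref{thm rrg} treats all degrees, fiber dimensions and coefficient groups. In particular, it lifts Lott's RRG theorem from $\R/\Q$ to $\R/\Z$. The multiplier on the left is optimal in the following sense (Proposition \ref{prop sharp}).

\begin{propx}\label{prop D}
Fix $d$, $r$ and an integer $N$. Consider the assertion that $N\Ch_r(\ind^a_k(x))$ is the fiber integral of a universal mod $k$ characteristic class of $(T^VX, x)$.
\begin{enumerate}
\item For $r=0$ and a given $k$, it holds if and only if $\gcd(k, m_d)$ divides $N$.
\item For $r<d$, it holds for all $k$ if and only if $m_{r+d}/m_r$ divides $N$.
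\end{enumerate}
\end{propx}

We now place these results among earlier ones. Mod $k$ index theorems with values in the group $\Zk$ are due to Atiyah--Patodi--Singer for spectral flow \cite{APS76}, to Freed--Melrose for $\Z/k$-manifolds \cite{FM92}, and to Savin--Schulze--Sternin for operators in subspaces \cite[Theorem 4]{SSS02}. The FITs of Lott \cite{L94} and Freed--Lott \cite{FL10} determine the image under $T$ of the class in Theorem \ref{thm A}, but not the class itself. If one \emph{defines} an index with coefficients as a Kasparov product, its equality with the topological index follows from Connes--Skandalis \cite{CS84}. The content of Theorems \ref{thm A} and \ref{thm B} is that the explicit finite dimensional cocycle represents this class.

RRG theorems with denominators cleared were proved by Fulton--MacPherson for coverings \cite{FM87}, by Madsen for surface bundles \cite{M10}, and by Pappas for projective morphisms in characteristic zero \cite{P07}. Theorem \ref{thm C} is a mod $k$, spin$^c$ counterpart of the formula of Pappas.

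\subsection{Method of proof}\label{s 1.2}

The obstacle described in \cite[Remark 6.2]{H24} is that a path of Dirac operators has no canonical finite rank perturbation making it surjective. We do not compare two perturbations with each other. We compute the class obtained from an arbitrary one.

First we regard a $k$-cocycle over $B$ as a vector bundle over $B\times[0, 1]$ that is a $k$-fold sum at both ends. The three parallel transports in Ho's construction, together with the trivial summands added at its end, assemble into the kernel bundle of a single surjective family of this type.

Next we use a line bundle $L$ over the Moore space $M$ for which $kL$ is trivial. Tensoring a $k$-fold sum with $L$ does not change it. So an object over $[0, 1]$ with $k$-fold ends can be glued to its own tensor product with $L$, and the result is an ordinary object over the product of $M$ with a circle. This doubling applies to bundles, symbols and operators alike. It commutes with taking kernels, and it is injective on $\Zk$ $K$-theory. Theorem \ref{thm B} thus reduces to the Atiyah--Singer FIT. The use of $M$ as a parameter space goes back to \cite{APS75, APS76}, and the device of twisting by $L$ and untwisting by a trivialization of $kL$ appears in \cite[\S3]{SSS02}.

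Given Theorem \ref{thm A}, Theorem \ref{thm C} is a topological statement. We prove it by applying the classical argument of Atiyah--Hirzebruch \cite{AH59} and Dyer \cite{D69} to the integral Chern character of Adams \cite{A61}. For integer coefficients we claim no novelty for this step. Proposition \ref{prop D} uses a theorem of Ebert \cite{E11}.

\subsection{Outline}\label{s 1.3}

Section \ref{s 2} fixes notation and recalls the Atiyah--Singer FIT. Section \ref{s 3} introduces the doubling construction. Theorems \ref{thm A} and \ref{thm B} are proved in Section \ref{s 4}, and Theorem \ref{thm C} and Proposition \ref{prop D} in Section \ref{s 5}.

\section{Preliminaries}\label{s 2}

We recall $K$-theory with coefficients in \S\ref{s 2.1}, the groups of cocycles in \S\ref{s 2.2}, and the Atiyah--Singer FIT in \S\ref{s 2.3}. Throughout, $I=[0, 1]$, $kE=E\otimes\C^k$, and pullbacks along projections are left out of the notation.

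\subsection{Coefficients and the topological index}\label{s 2.1}

Let $M=\sss^1\cup_{z^k}D^2$ be the Moore space, with base point $*\in\sss^1$. Let $C$ be the circle obtained by gluing two copies $I'$ and $I''$ of $I$ along their end points, with base point $0$. We write $Y^+$ for the one point compactification of $Y$, and $K$-theory has compact supports.

For a spectrum $h$ and an abelian group $G$, the theory $h^*(-; G)$ is represented by $h\wedge SG$, where $SG$ is the Moore spectrum. By Spanier--Whitehead duality,
\begin{equation}\label{eq coeff}
h^q(Y; \Zk)=\wt{h}^{q+2}(Y^+\wedge M).
\end{equation}
In particular, $K^{-1}(Y; \Zk)=\wt{K}(Y^+\wedge M\wedge C)$ by Bott periodicity. This group is the image of the idempotent
$$\pr=(1-e_M^*)(1-e_C^*):K(Y\times M\times C)\to K(Y\times M\times C),$$
where $e_M$ and $e_C$ collapse the indicated factor to its base point.

Suppose $T^VX$ is spin$^c$ and of rank $f$. Embed $X$ in $\R^l\times B$ over $B$, with normal bundle $\nu$ and collapse map $c:\Sigma^lB^+\to X^\nu$. Let $U_\nu$ and $U^H_\nu$ be the Thom classes in $K$-theory and in integral cohomology, normalized so that $\ch(U_\nu)=U^H_\nu\todd(T^VX)$. The topological index $\ind^t_G:K^q(X; G)\to K^{q-f}(B; G)$ and the fiber integral are
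\begin{equation}\label{eq push}
\ind^t_G(x)=\Sigma^{-l}c^*(U_\nu x),\qquad\int_{X/B}w=\Sigma^{-l}c^*(U^H_\nu w).
\end{equation}

\subsection{Groups of cocycles}\label{s 2.2}

Let $Y$ be compact, and consider triples $(E, F, \alpha)$ over $Y$, where $\alpha:kE\to kF$ is an isomorphism. An isomorphism from $(E, F, \alpha)$ to $(E', F', \alpha')$ is a pair of isomorphisms $f_+:E\to E'$ and $f_-:F\to F'$ with $\alpha'\circ kf_+=kf_-\circ\alpha$. A triple is elementary if $E=F$ and $\alpha$ is homotopic to the identity. Karoubi's group $\K_k(Y)$ consists of the triples up to isomorphism and addition of elementary triples. The class $[E, F, \alpha]$ depends only on the homotopy class of $\alpha$, and there is an exact sequence
\begin{equation}\label{eq karoubi}
K^{-1}(Y)\xrightarrow{k}K^{-1}(Y)\xrightarrow{\partial}\K_k(Y)\xrightarrow{\delta}K(Y)\xrightarrow{k}K(Y)
\end{equation}
with $\partial[kE, g]=[E, E, g]$ and $\delta[E, F, \alpha]=[E]-[F]$ \cite[2.13--2.15 and 3.22 of Chapter II]{K08}.

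For a closed manifold $Y$, the group $\K^\nabla_k(Y)$ used in \cite[\S6.1]{H24} is defined in the same way from $k$-cocycles. There all isomorphisms and homotopies are smooth and isometric, but they need not preserve connections. A $\Z_2$-graded $k$-cocycle represents the class of its even part minus that of its odd part.

\begin{lemma}\label{lemma forget}
The forgetful map $\K^\nabla_k(Y)\to\K_k(Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\alpha, \alpha':k\EE\to k\FF$ be smoothly homotopic isometries. The sum of $(\EE, \FF, \alpha)$ and $(\FF, \EE, \alpha'^{-1})$ is isomorphic to
$$(\EE\oplus\FF, \EE\oplus\FF, \gamma),\qquad\gamma=\begin{pmatrix} 0 & -\alpha'^{-1} \\ \alpha & 0 \end{pmatrix}.$$
This cocycle is elementary: deform $\alpha'$ to $\alpha$, so that $\gamma^2=-1$, and then use $\cos t+\gamma\sin t$. Hence $\K^\nabla_k(Y)$ is a group, and $[\EE, \FF, \alpha]=[\EE, \FF, \alpha']$ in it.

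By smooth approximation and polar decomposition, every isomorphism of Hermitian bundles is homotopic to a smooth isometry, and homotopic smooth isometries are smoothly homotopic through isometries. The first fact gives surjectivity. If $[\EE, \FF, \alpha]$ maps to zero, then $\alpha\oplus\id_{kW}$ is homotopic to $kg$ for some bundle $W$ and some isomorphism $g:E\oplus W\to F\oplus W$. We may take $W$ to be smooth, with metric and connection, and $g$ to be a smooth isometry. Then $[\EE, \FF, \alpha]=[\EE\oplus\mathbf{W}, \FF\oplus\mathbf{W}, kg]$. The last cocycle is isomorphic to $(\EE\oplus\mathbf{W}, \EE\oplus\mathbf{W}, \id)$, so its class is zero.
\end{proof}

From now on we identify these two groups.

\subsection{The Atiyah--Singer family index theorem}\label{s 2.3}

Let $Z\to A$ be a bundle of closed manifolds over a compact space. Let $P_a:C^\infty(Z_a, V^+)\to C^\infty(Z_a, V^-)$, $a\in A$, be a continuous family of elliptic pseudodifferential operators in the sense of \cite{AS71}. A \emph{stabilization} of $P$ is a vector bundle $H\to A$ with a continuous family of linear maps $s_a:H_a\to C^\infty(Z_a, V^-)$ such that
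$$P_a+s_a:C^\infty(Z_a, V^+)\oplus H_a\to C^\infty(Z_a, V^-)$$
is surjective for all $a$. By \cite[Proposition 2.2 and Theorem 3.1]{AS71}, stabilizations with trivial $H$ exist, $\ker(P+s)$ is a vector bundle, and
\begin{equation}\label{eq AS}
[\ker(P+s)]-[H]=\ind^t[\sigma(P)]\quad\textrm{ in }K(A).
\end{equation}
The case of a nontrivial $H$ follows by adding a complementary bundle on which $s$ vanishes.

The map $\ind^t:K(T^VZ)\to K(A)$ is natural under base change. For $X\times M\times C\to B\times M\times C$ it therefore commutes with $\pr$, and it restricts to the topological index with coefficients
$$\ind^t:K^{-1}(T^VX; \Zk)\to K^{-1}(B; \Zk).$$
If $T^VX$ is spin$^c$ and of even rank, the symbol class of the chiral Dirac operator $\DD$ is a Thom class of $T^VX$, and the multiplicativity of Thom classes gives the usual relation
\begin{equation}\label{eq thom}
\ind^t\big([\sigma(\DD)]\cdot x\big)=\ind^t_{\Zk}(x),\qquad x\in K^{-1}(X; \Zk).
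\end{equation}

\section{$k$-bundles and their doubles}\label{s 3}

In this section $Y$ is a compact space. We rewrite triples as bundles over $Y\times I$ in \S\ref{s 3.1}, and use this to identify $\K_k(Y)$ with $K^{-1}(Y; \Zk)$ in \S\ref{s 3.2}.

\subsection{$k$-bundles}\label{s 3.1}

\begin{defi}
A \emph{$k$-bundle} over $Y$ is a vector bundle $W\to Y\times I$, together with vector bundles $W_0$ and $W_1$ over $Y$ and identifications $W|_{Y\times\{j\}}=kW_j$ for $j\in\{0, 1\}$.
\end{defi}

Choose a continuous family of isomorphisms $\tau_t:W|_{Y\times\{0\}}\to W|_{Y\times\{t\}}$ with $\tau_0=\id$. We call $\tau_1:kW_0\to kW_1$ a \emph{transport} in $W$. Parallel transport along $I$ for a connection is an example. If $\tau'_t$ is a second such family, then $\tau_1\tau_t^{-1}\tau'_t$ is a homotopy from $\tau_1$ to $\tau'_1$. Thus
$$\langle W\rangle:=[W_0, W_1, \tau_1]\in\K_k(Y)$$
depends only on $W$.

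Conversely, a triple $(E, F, \alpha)$ defines a $k$-bundle $W(E, F, \alpha)$, namely the pullback of $kE$ to $Y\times I$, identified with $kF$ at $t=1$ by $\alpha$. Its class is $[E, F, \alpha]$. Every $k$-bundle $W$ is isomorphic to $W(W_0, W_1, \tau_1)$.

\subsection{The double}\label{s 3.2}

Let $L\to M$ be the pullback of the Hopf bundle under the collapse map $M\to M/\sss^1=\sss^2$. Since $M$ is two dimensional and $c_1(kL)=0$, we can fix a trivialization
$$\beta:\C^k\otimes L\to\C^k.$$
The bundle $L$ is constant along $\sss^1$, so $\beta|_{\sss^1}$ is a loop in $\mathrm{GL}_k(\C)$. Its class generates $K^{-1}(\sss^1)$. Indeed, $\det\beta$ pulls back to a trivialization of $L^{\otimes k}$ over $D^2$. As $L^{\otimes k}$ has degree $\pm k$ on $D^2/\partial D^2$, this trivialization has winding number $\pm k$ along $\partial D^2$. The attaching map has degree $k$, so $\det\beta$ has winding number $\pm 1$ along $\sss^1$.

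\begin{defi}
The \emph{double} of a $k$-bundle $W$ is the vector bundle $\D W\to Y\times M\times C$ that equals $W\otimes L$ over $Y\times M\times I'$ and $W$ over $Y\times M\times I''$, glued at $t=j$ by
$$\id_{W_j}\otimes\beta:kW_j\otimes L\to kW_j,\qquad j\in\{0, 1\}.$$
\end{defi}

That triples describe $K^{-1}(Y; \Zk)$ is known from \cite{APS75, K08}. We need the identification in the following explicit form.

\begin{prop}\label{prop mu}
There is a natural $K(Y)$-linear isomorphism
$$\mu:\K_k(Y)\to K^{-1}(Y; \Zk)$$
such that $\mu\langle W\rangle=\pr[\D W]$ for every $k$-bundle $W$. Up to sign, $\mu\circ\partial$ is reduction mod $k$.
\end{prop}
\begin{proof}
The double of $W=W(E, F, \alpha)$ is the mapping torus of the automorphism
\begin{equation}\label{eq comm}
g_\alpha=\alpha^{-1}\circ(\id_F\otimes\beta)\circ(\alpha\otimes\id_L)\circ(\id_E\otimes\beta)^{-1}
\end{equation}
of $kE\to Y\times M$. So $(1-e_C^*)[\D W]$ is the class $[kE, g_\alpha]\in K^{-1}(Y\times M)$, for the appropriate orientation of $C$. This class is additive in the triple. It is invariant under isomorphisms of triples and homotopies of $\alpha$, and it vanishes when $E=F$ and $\alpha=\id$. Hence it defines a homomorphism $\mu$ on $\K_k(Y)$, which is natural and $K(Y)$-linear.

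We compute it in two cases, using that the class of an automorphism is additive under composition and invariant under conjugation. If $E=F$, then
\begin{equation}\label{eq sq1}
[kE, g_\alpha]=[kE\otimes L, \alpha\otimes\id_L]-[kE, \alpha]=[kE, \alpha]\times([L]-1).
\end{equation}
For any triple, $L$ is trivial over $Y\times\sss^1$, and so
\begin{equation}\label{eq sq2}
[kE, g_\alpha]\big|_{Y\times\sss^1}=[kF, \id_F\otimes\beta]-[kE, \id_E\otimes\beta]=([F]-[E])\times[\beta|_{\sss^1}].
\end{equation}
In particular $[kE, g_\alpha]$ vanishes on $Y\times\{*\}$. It therefore lies in $\wt{K}^{-1}(Y^+\wedge M)=K^{-1}(Y; \Zk)$ and equals $\pr[\D W]$.

The cofiber sequence $\sss^1\xrightarrow{k}\sss^1\to M\to\sss^2$ and Bott periodicity give the exact sequence
$$K^{-1}(Y)\xrightarrow{k}K^{-1}(Y)\to K^{-1}(Y; \Zk)\to K(Y)\xrightarrow{k}K(Y).$$
Its second map, which is reduction mod $k$ up to sign, is the product with $[L]-1$. Its third map is restriction to $Y^+\wedge\sss^1$, followed by the inverse of the product with a generator of $K^{-1}(\sss^1)$. We take this generator to be $-[\beta|_{\sss^1}]$. By (\ref{eq sq1}) and (\ref{eq sq2}), $\mu$ and four identity maps then form a morphism from (\ref{eq karoubi}) to this sequence. The five lemma shows that $\mu$ is bijective.
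\end{proof}

We identify $\K_k(Y)$ with $K^{-1}(Y; \Zk)$ by $\mu$.

\begin{remark}
For even dimensional fibers, the topological index of a $k$-cocycle does not depend on this choice. Any other identification that is natural and $K(Y)$-linear on compact spaces differs from $\mu$ by an automorphism commuting with pullbacks and with products with Thom classes of even degree. Such an automorphism commutes with $\ind^t_{\Zk}$, as one sees by taking $l$ even in (\ref{eq push}).
\end{remark}

\section{The family index theorem in $\Z/k\Z$ $K$-theory}\label{s 4}

We prove the FIT for elliptic $k$-families in \S\ref{s 4.1}. In \S\ref{s 4.2} we show that Ho's cocycle represents the analytic index of such a family. The remaining degrees and fiber dimensions are treated in \S\ref{s 4.3}.

\subsection{Elliptic $k$-families}\label{s 4.1}

\begin{defi}\label{defi family}
Let $V^\pm$ be smooth $k$-bundles over $X$. An \emph{elliptic $k$-family} is a continuous family $P$ of elliptic pseudodifferential operators from $V^+$ to $V^-$ on the fibers of $X\times I\to B\times I$ such that
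$$P|_{B\times\{j\}}=kP_j,\qquad j\in\{0, 1\},$$
for a family $P_j$ from $V^+_j$ to $V^-_j$. A \emph{$k$-stabilization} of $P$ is a stabilization $(H, s)$ in which $H$ is a $k$-bundle over $B$ and $s|_{B\times\{j\}}=ks_j$ for a stabilization $(H_j, s_j)$ of $P_j$.
\end{defi}

\begin{lemma}\label{lemma stab}
Every elliptic $k$-family $P$ has a $k$-stabilization. For each $k$-stabilization $(H, s)$, the bundle $\ker(P+s)$ is a $k$-bundle over $B$.
\end{lemma}
\begin{proof}
Choose stabilizations $(H^j, s^j)$ of $P_j$ and $(k\C^n, r)$ of $P$. Using a trivialization of $V^-$ along $I$ and a cutoff function, extend $ks^j$ to a family $\wt{s}^j$ over $B\times I$ that vanishes at $t=1-j$. Put
$$H=k(H^0\oplus H^1\oplus\C^n),\qquad s=\big(\wt{s}^0, \wt{s}^1, t(1-t)r\big).$$
The three components make $P+s$ surjective for $t=0$, for $t=1$ and for $0<t<1$, respectively, and $s$ is a $k$-fold sum at both ends. The second assertion holds because $\ker(kP_j+ks_j)=k\ker(P_j+s_j)$.
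\end{proof}

Define the analytic index of $P$, with respect to a $k$-stabilization $(H, s)$, by
\begin{equation}\label{eq inda}
\ind^a_k(P)=\langle\ker(P+s)\rangle-\langle H\rangle\in\K_k(B).
\end{equation}

We next double $P$. The bundle $L$ and the map $\beta$ are constant along the fibers of $\pi$. So $P\otimes\id_L$ is a well defined elliptic family over $B\times M\times I$, and
\begin{equation}\label{eq glue}
(\id\otimes\beta)\circ(P_j\otimes\id_{\C^k}\otimes\id_L)=(P_j\otimes\id_{\C^k})\circ(\id\otimes\beta).
\end{equation}
The gluing maps of $\D V^\pm$ are smooth along $X$ and continuous along $M$. Thus $P\otimes\id_L$ over $I'$ and $P$ over $I''$ glue to a continuous elliptic family $\D P$ from $\D V^+$ to $\D V^-$, parametrized by $B\times M\times C$. The symbol class of $P$ is
$$\sigma_k(P):=\pr[\sigma(\D P)]\in K^{-1}(T^VX; \Zk).$$
It depends only on the principal symbol of $P$.

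\begin{thm}\label{thm elliptic}
For every elliptic $k$-family $P$ and every $k$-stabilization $(H, s)$ of $P$,
$$\mu\big(\ind^a_k(P)\big)=\ind^t\big(\sigma_k(P)\big).$$
In particular, $\ind^a_k(P)$ does not depend on $(H, s)$.
\end{thm}
\begin{proof}
The identity (\ref{eq glue}) also holds with $s_j$ in place of $P_j$. Hence $s\otimes\id_L$ and $s$ glue to a family of linear maps $\D s$ defined on $\D H$. The operator $\D P+\D s$ equals $(P+s)\otimes\id_L$ over $I'$ and $P+s$ over $I''$, so it is surjective. Its kernel is $\ker(P+s)\otimes L$ over $I'$ and $\ker(P+s)$ over $I''$. At $t=j$ these are glued by the restriction of $\id\otimes\beta$, which is $\id_{\ker(P_j+s_j)}\otimes\beta$. Therefore
$$\ker(\D P+\D s)=\D\ker(P+s).$$
By (\ref{eq AS}) with $A=B\times M\times C$,
$$[\D\ker(P+s)]-[\D H]=\ind^t[\sigma(\D P)].$$
Apply $\pr$ to both sides. The left side becomes $\mu(\ind^a_k(P))$ by Proposition \ref{prop mu}. The right side becomes $\ind^t(\sigma_k(P))$, since $\pr$ commutes with $\ind^t$. The last assertion follows from the injectivity of $\mu$.
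\end{proof}

\subsection{Twisted spin$^c$ Dirac operators}\label{s 4.2}

Suppose $T^VX$ is spin$^c$ and of even rank, with half spinor bundles $S^\pm$, and fix the metrics and connections needed to define Dirac operators. Let $(\EE, \FF, \alpha)$ be a $k$-cocycle over $X$. We recall the construction of \cite[\S6.2]{H24}, arranged so that it takes place over a single interval.

Let $\DD^E$ and $\DD^F$ be the chiral Dirac operators twisted by $\EE$ and $\FF$. Choose a path of unitary connections on $kE$ from $k\nabla^E$ to $\alpha^*k\nabla^F$, and let $\DD_t$, $t\in I$, be the corresponding operators. Then $\DD_0=k\DD^E$, and $\alpha$ identifies $\DD_1$ with $k\DD^F$. Choose stabilizations $(H_E, s_E)$ of $\DD^E$, $(H_F, s_F)$ of $\DD^F$ and $(R, r_t)$ of the path $\DD_t$, where $H_E$, $H_F$ and $R$ are trivial. Choose $n\geq 0$ such that $k$ divides $n+\rk R$; the choice in \cite{H24} is $n=(k-1)\rk(kH_E\oplus R)$.

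Over $B\times[0, 3]$ put
$$J=kH_E\oplus R\oplus kH_F\oplus\C^n.$$
Define a family of operators $P$, and a family of linear maps $s$ on $J$, by the following formulas, in which $t\in I$:
\begin{equation}\label{eq path}
\begin{aligned}
P(t)&=\DD_0, & s(t)&=\big((1-t)ks_E,\ tr_0,\ 0,\ 0\big),\\
P(1+t)&=\DD_t, & s(1+t)&=\big(0,\ r_t,\ 0,\ 0\big),\\
P(2+t)&=\DD_1, & s(2+t)&=\big(0,\ (1-t)r_1,\ t\alpha^{-1}\circ ks_F,\ 0\big).
\end{aligned}
\end{equation}
At each parameter value, some component of $s$ is a nonzero multiple of a stabilization of $P$. So $P+s$ is surjective. Finally, regroup coordinates to obtain identifications
\begin{equation}\label{eq regroup}
R\oplus kH_F\oplus\C^n=k\C^a\textrm{ at }0,\qquad kH_E\oplus R\oplus\C^n=k\C^b\textrm{ at }3.
\end{equation}
The even and odd parts of $\ind^a_k(\EE, \FF, \alpha)$ are
\begin{equation}\label{eq hococycle}
\begin{split}
&\big(\ker(\DD^E+s_E)\oplus\C^a,\ \ker(\DD^F+s_F)\oplus\C^b,\ \wt{h}_+\big),\\
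&\big(H_E\oplus\C^a,\ H_F\oplus\C^b,\ \wt{h}_-\big).
\end{split}
\end{equation}
Here $\wt{h}_+$ and $\wt{h}_-$ are the compositions of the parallel transports over the three unit intervals, in $\ker(P+s)$ and in $J$ respectively, and the ends are identified by (\ref{eq regroup}) and $\alpha$.

For comparison with \cite{H24}, the three lines of (\ref{eq path}) produce the morphisms called $P_{s_0r_0}$, $P_{01}$ and $P_{s_1r_1}^{-1}$ in the proof of Proposition 5.2 there, each extended by the identity on the summands of $J$ that are not in use. The other morphisms in \cite[(6.10)]{H24} are the identification by $\alpha$ and the identification of the kernel of a direct sum with the direct sum of the kernels. The summand $\C^n$ and the regrouping (\ref{eq regroup}) are \cite[(6.13)--(6.16)]{H24}.

\begin{thm}\label{thm dirac}
For every $k$-cocycle $(\EE, \FF, \alpha)$ over $X$ and all the choices above,
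$$\big[\ind^a_k(\EE, \FF, \alpha)\big]=\ind^t_{\Zk}\big([\EE, \FF, \alpha]\big)\quad\textrm{ in }K^{-1}(B; \Zk).$$
\end{thm}
\begin{proof}
Identify $[0, 3]$ with $I$, and let $W=W(E, F, \alpha)$. Then $P$ is an elliptic $k$-family from $S^+\otimes W$ to $S^-\otimes W$, with $P_0=\DD^E$ and $P_1=\DD^F$. By (\ref{eq regroup}), $J$ is a $k$-bundle with $J_0=H_E\oplus\C^a$ and $J_1=H_F\oplus\C^b$.

At each end, $s$ vanishes on all the summands that are regrouped there. Hence the restrictions of $s$ to the two ends are $k(s_E\oplus 0)$ and $k(s_F\oplus 0)$, whichever regrouping is used. So $(J, s)$ is a $k$-stabilization of $P$. Since $\wt{h}_+$ and $\wt{h}_-$ are transports, (\ref{eq hococycle}) and (\ref{eq inda}) give
$$\big[\ind^a_k(\EE, \FF, \alpha)\big]=\langle\ker(P+s)\rangle-\langle J\rangle=\ind^a_k(P).$$
The principal symbol of $\D P$ is $\sigma(\DD)\otimes\id_{\D W}$, so
$$\sigma_k(P)=[\sigma(\DD)]\cdot\pr[\D W]=[\sigma(\DD)]\cdot\mu[E, F, \alpha].$$
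The result now follows from Theorem \ref{thm elliptic} and (\ref{eq thom}). By Lemma \ref{lemma forget}, the equality holds in the group $\K^\nabla_k(B)$ of \cite{H24}.
\end{proof}

We write $\ind^a_k$ also for the induced homomorphism. Like the topological index, it is $K(B)$-linear and is compatible with base change and with composition of submersions.

\begin{remark}
In \cite[Remark 6.2]{H24} the curves used for parallel transport are also counted among the choices. They do not affect the class. A continuous family of curves from $(y, 0)$ to $(y, 1)$, $y\in B$, is homotopic with fixed end points to a family of loops in $B\times\{0\}$ followed by the straight segments. Over $B\times\{0\}$ a $k$-bundle $W$ equals $kW_0$. Up to homotopy, the loops therefore change the transport by an automorphism of the form $kg$, and this gives an isomorphic triple.
\end{remark}

\subsection{Arbitrary degree and fiber dimension}\label{s 4.3}

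We use products with circles, as Freed--Lott do in differential $K$-theory \cite{FL10}. Let $\T$ be the circle, and let $\lambda\in K^1(\T)$ be the generator of topological index $1$. Suppose $T^VX$ is spin$^c$ and of any rank $f$, and let $x\in K^q(X; \Zk)$. Choose $a, b\in\{0, 1\}$ with $a\equiv f$ and $b\equiv q+f+1$ mod $2$. The submersion
$$\T^a\times X\times\T^b\to X\times\T^b\to B\times\T^b,$$
with the composite spin$^c$ structure, has even dimensional fibers, and $\lambda^a\times x\times\lambda^b$ has odd degree. So \S\ref{s 4.2} applies to this class.

\begin{coro}\label{coro all}
There is a unique class $\ind^a_k(x)\in K^{q-f}(B; \Zk)$ such that
$$\ind^a_k(x)\times\lambda^b=\ind^a_k(\lambda^a\times x\times\lambda^b),$$
and it equals $\ind^t_{\Zk}(x)$.
\end{coro}
\begin{proof}
By Theorem \ref{thm dirac} and the functoriality of the topological index, the right side is $\ind^t_{\Zk}(x)\times\lambda^b$. The product with $\lambda$ is injective.
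\end{proof}

\section{The RRG theorem with $\Z/k\Z$ coefficients}\label{s 5}

We define the classes $\Ch_r$ and $\Td_a$ in \S\ref{s 5.1}, prove the RRG theorem in \S\ref{s 5.2}, and study its multiplier in \S\ref{s 5.3}. In this section $Y$ is a finite complex.

\subsection{The integral Chern character and Todd class}\label{s 5.1}

Let $ku$ be connective $K$-theory, with Bott class $u\in ku^{-2}(\mathrm{pt})$ and standard ring map $\theta_0:ku\to H\Z$. The Thom class $U_\nu$ of a spin$^c$ bundle $\nu$ lifts to $ku$ in degree $\rk\nu$, and $\theta_0(U_\nu)=U^H_\nu$. We use three known facts.
\begin{enumerate}
\item[(F1)] There are stable operations $\theta_r:ku^q(Y)\to H^{q+2r}(Y; \Z)$, $r\geq 0$, with the following properties. Rationally, $\theta_r(y)$ is $m_r$ times the component of $\ch(y)$ of degree $q+2r$. Modulo $2$, it is $\chi(\Sq^{2r})\theta_0(y)$, where $\chi$ is the conjugation of the Steenrod algebra. This is the theorem of Adams \cite{A61}, read in the stable range; see also \cite[Lemma 4.1]{W26}.
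\item[(F2)] The torsion subgroup of $H^*(B\mathrm{Spin}^c; \Z)$ is annihilated by $2$ \cite[Chapter XI]{S68}; see also \cite{HK86}.
\item[(F3)] For $q\leq 3$, the space $\underline{ku}_q$ representing $ku^q$ is one of $\Z\times BU$, $U$, $BU$ and $SU$. So the integral homology of each of its components is free and of finite type.
\end{enumerate}

Let $G$ be an abelian group. The cofiber of $ku\wedge SG\to K\wedge SG$ has homotopy groups only in degrees at most $-2$. Hence
\begin{equation}\label{eq conn}
ku^q(Y; G)\cong K^q(Y; G)\quad\textrm{ for }q\leq 1.
\end{equation}
Being stable, $\theta_r$ acts on $ku^*(Y; G)$. For $\epsilon\in\{0, 1\}$ and $x\in K^\epsilon(Y; G)$, let $\wt{x}\in ku^\epsilon(Y; G)$ be the lift of $x$ given by (\ref{eq conn}), and define
$$\Ch_r(x)=\theta_r(\wt{x})\in H^{2r+\epsilon}(Y; G).$$
Here $K^{-1}$ is identified with $K^1$. For the class $x$ of a $k$-bundle $W$ this is explicit:
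$$\Ch_r(x)=\pm\frac{m_r}{(r+1)!}\,c_{r+2}\big(\pr[\D W]\big)\in\wt{H}^{2r+4}(Y^+\wedge M\wedge C; \Z)=H^{2r+1}(Y; \Zk).$$
Indeed, the two sides agree rationally on the universal example $\Sigma SU$, whose cohomology is torsion free.

For a spin$^c$ bundle $V$ with stable inverse $\nu$, define $\Td_a(V)\in H^{2a}(Y; \Z)$ by
\begin{equation}\label{eq td}
\theta_a(U_\nu)=U^H_\nu\Td_a(V).
\end{equation}
This is a stable characteristic class. By (F1), its rational image is $m_a\todd_a(V)$ and its reduction mod $2$ is the Wu class $v_{2a}(V)$. By (F2), these two properties determine the universal class. If $V$ is complex, $\Td_a(V)$ is the integral polynomial $m_a\todd_a$ in the Chern classes of $V$.

\begin{lemma}\label{lemma adams}
Let $\nu\to Y$ be a spin$^c$ bundle. Let $y\in ku^q(Y)$ with $q\leq 3$, or let $y\in ku^q(Y; \Zk)$ with $q\leq 1$. Then for all $r, d, n\geq 0$,
\begin{align}
\theta_{r+d}(u^dy)&=\frac{m_{r+d}}{m_r}\theta_r(y),\label{eq bott}\\
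\theta_n(U_\nu y)&=\sum_{a+b=n}\frac{m_n}{m_am_b}\theta_a(U_\nu)\theta_b(y).\label{eq product}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{eq coeff}), $ku^q(Y; \Zk)$ is a natural direct summand of $ku^{q+2}(Y\times M)$. So it suffices to treat integer coefficients. Both identities hold rationally by (F1). Since the cohomology of $\underline{ku}_q$ is torsion free, this proves (\ref{eq bott}).

Under the Thom isomorphism, the difference of the two sides of (\ref{eq product}) is pulled back from a universal class $w\in H^*(B\mathrm{Spin}^c\times\underline{ku}_q; \Z)$. Restrict to one component. There $w$ is torsion, and the torsion subgroup is annihilated by $2$, by (F2), (F3) and the K\"unneth formula. It is thus enough to show that $w$ vanishes mod $2$, for then $w=2w'$ with $w'$ torsion.

The coefficients $m_n/(m_am_b)$ are odd. The Cartan formula gives
$$\chi(\Sq^{2n})\big(U^H_\nu\theta_0(y)\big)=\sum_{i+j=2n}\chi(\Sq^i)U^H_\nu\cdot\chi(\Sq^j)\theta_0(y).$$
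The terms with odd $j$ vanish, because $\chi(\Sq^{2b+1})=\chi(\Sq^{2b})\Sq^1$ annihilates reductions of integral classes. By (F1), what remains is (\ref{eq product}) mod $2$.
\end{proof}

\subsection{The RRG theorem}\label{s 5.2}

\begin{thm}\label{thm rrg}
Suppose $T^VX$ is spin$^c$ and of rank $f$. Let $G$ be an abelian group and $x\in K^\epsilon(X; G)$, where $\epsilon\in\{0, 1\}$. Write $\epsilon-f=\epsilon'-2d$ with $\epsilon'\in\{0, 1\}$. Then for all $r\geq 0$,
\begin{equation}\label{eq rrg}
\frac{m_{r+d}}{m_r}\Ch_r\big(\ind^t_G(x)\big)=\sum_{a+b=r+d}\frac{m_{r+d}}{m_am_b}\int_{X/B}\Td_a(T^VX)\cup\Ch_b(x)
\end{equation}
in $H^{2r+\epsilon'}(B; G)$. For $G=\Zk$, the same formula holds with $\ind^a_k$ in place of $\ind^t_G$.
\end{thm}
\begin{proof}
First let $G$ be cyclic, and put $y=\ind^t_G(x)\in K^{\epsilon'}(B; G)$. Note that $d\geq 0$. We have
$$u^d\wt{y}=\Sigma^{-l}c^*(U_\nu\wt{x})\quad\textrm{ in }ku^{\epsilon-f}(B; G),$$
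because both sides have the same image in $K$-theory by (\ref{eq push}), and (\ref{eq conn}) applies. Now apply $\theta_{r+d}$, which commutes with $\Sigma^{-l}$ and $c^*$. By (\ref{eq bott}), the left side becomes the left side of (\ref{eq rrg}). By (\ref{eq product}), (\ref{eq td}) and (\ref{eq push}), the right side becomes the right side of (\ref{eq rrg}).

For general $G$, build $SG$ with cells of dimensions $0$ and $1$ from a free resolution of $G$. Since $X$ is compact, $x$ comes from a finite subspectrum of $SG$. The cellular boundary map of this subspectrum is injective, so by the elementary divisor theorem it is a finite wedge of Moore spectra of cyclic groups. Both sides of (\ref{eq rrg}) are additive in $x$ and natural in the coefficient spectrum. The general case thus follows from the cyclic one. The last assertion follows from Corollary \ref{coro all}.
\end{proof}

Theorem \ref{thm C} is the case $\epsilon=1$, $f=2d$ and $G=\Zk$. For $\epsilon=1$, $f=2d$ and $G=\R/\Z$, Lott's FIT \cite[Corollary 3]{L94} turns (\ref{eq rrg}) into a formula for $\ind^a_{\R/\Z}$ with values in $H^{2r+1}(B; \R/\Z)$. Passing to $\R/\Q$ and dividing by $m_{r+d}$ gives back \cite[Corollary 4]{L94}.

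The next example shows that $\Ch_r$ carries information that is absent from (\ref{eq ho1}) and (\ref{eq ho2}). Write $\omega=\theta_0(\lambda)$, a generator of $H^1(\T; \Z)$.

\begin{exam}\label{exam lens}
Let $k\geq 3$, and let $Q$ be the lens space $\sss^3/(\Zk)$. Let $\xi\to Q$ be a line bundle whose first Chern class generates $H^2(Q; \Z)=\Zk$. On $B=Q\times\T$, the class $y=([\xi]-1)\times\lambda\in K^1(B)$ is torsion. Represent it by a smooth map $g:B\to U(kn)$, and consider the $k$-cocycle $z=(\mathbf{C}^n, \mathbf{C}^n, g)$ with trivial connections.

The form $k\CCS_k(z)$ is closed and represents $\pm\ch(y)=0$. So $\CCS_k(z)$ is exact and $T(z)=0$. Consequently, adding $z$ to the analytic index of any cocycle preserves both (\ref{eq ho1}) and (\ref{eq ho2}). On the other hand, $[z]$ is the reduction of $\pm y$ by Proposition \ref{prop mu}, and $\theta_1=2c_1$ on $ku^0$. Hence
$$\Ch_1[z]=\pm 2c_1(\xi)\times\omega\neq 0\quad\textrm{ in }H^3(B; \Zk).$$
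\end{exam}

\subsection{Optimality of the multiplier}\label{s 5.3}

Consider classes $\rho(V, x)\in H^{2(r+d)+1}(Y; \Zk)$ that are defined, and natural under pullback, for spin$^c$ bundles $V\to Y$ of rank $2d$ and $x\in K^1(Y; \Zk)$. We call $N\in\Z$ \emph{admissible for $(k, d, r)$} if there is such a $\rho$ with
$$N\Ch_r\big(\ind^a_k(x)\big)=\int_{X/B}\rho(T^VX, x)$$
for all $\pi$ with $T^VX$ spin$^c$ of rank $2d$ and all $x$.

\begin{prop}\label{prop sharp}
Let $N\in\Z$.
\begin{enumerate}
\item $N$ is admissible for $(k, d, 0)$ if and only if $\gcd(k, m_d)$ divides $N$.
\item Let $r<d$. Then $N$ is admissible for $(k, d, r)$ for every $k$ if and only if $m_{r+d}/m_r$ divides $N$.
\end{enumerate}
\end{prop}
\begin{proof}
The admissible integers form a subgroup of $\Z$. It contains $k$, and it contains $m_{r+d}/m_r$ by Theorem \ref{thm rrg}. So both conditions are sufficient.

Suppose $N$ is admissible for $(k, d, r)$, and put $n=r+d$. Let $\Lambda$ be the group of integral polynomials of weight $n$ in $c_1, \ldots, c_d$. By a test family we mean a submersion $Z\to A$ of closed oriented manifolds such that $\dim A=2r$ and $T^VZ$ is complex of rank $d$. For $\phi\in\Lambda\otimes\Q$ put $\phi[Z]=\int_Z\phi(T^VZ)$. The number
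$$m_r\todd_n[Z]=\int_A\Ch_r\big(\ind^t_\Z(1)\big)$$
is an integer.

Apply the hypothesis to $Z\times\T\to A\times\T$ and the reduction $x$ of $1\times\lambda$. By Theorem \ref{thm dirac} and the stability of $\theta_r$, the class $\Ch_r(\ind^a_k(x))$ is the reduction of $\Ch_r(\ind^t_\Z(1))\times\omega$. Evaluating $\rho$ on the product of a large complex Grassmannian with $\T$ shows that $\rho(T^VZ, x)$ is the reduction of $\rho_k(T^VZ)\times\omega$, for some $\rho_k\in\Lambda$ that does not depend on the test family. Therefore
\begin{equation}\label{eq cong}
Nm_r\todd_n[Z]\equiv\rho_k[Z]\mod k
\end{equation}
for every test family.

(1) Let $p$ be a prime and $a=\lfloor d/(p-1)\rfloor$. Take $A$ to be a point and
$$Z=(\C P^{p-1})^a\times\C P^{d-a(p-1)}.$$
The Todd genus of $Z$ is $1$. All Chern classes of $\C P^{p-1}$ of positive degree are divisible by $p$, so all Chern numbers of $Z$ are divisible by $p^a$. By (\ref{eq cong}), $\gcd(k, p^a)$ divides $N$. As this holds for every $p$, $\gcd(k, m_d)$ divides $N$.

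(2) The case $r=0$ follows from (1), so let $0<r<d$. Ebert \cite[\S1]{E11} proves that every nonzero rational polynomial in $c_1, \ldots, c_d$ of weight greater than $d$ has nonzero fiber integral for some proper holomorphic submersion with fibers of complex dimension $d$. Rational homology is spanned by images of closed oriented manifolds. Pulling back to such manifolds, we find that every nonzero $\phi\in\Lambda\otimes\Q$ has $\phi[Z]\neq 0$ for some test family. Hence there are test families $Z_1, \ldots, Z_e$ for which
$$\ev:\Lambda\otimes\Q\to\Q^e,\qquad\ev(\phi)=(\phi[Z_1], \ldots, \phi[Z_e]),$$
is injective. By (\ref{eq cong}), the image of $\ev(Nm_r\todd_n)$ in the finitely generated group $\Z^e/\ev(\Lambda)$ is divisible by every $k$, so it is zero. Thus $Nm_r\todd_n\in\Lambda$.

Write $z/(1-\exp(-z))=\sum_jb_jz^j$. Expanding $\todd_n$ in the $d$ Chern roots, we obtain
$$Nm_r\,b_{j_1}\cdots b_{j_w}\in\Z\quad\textrm{ whenever }j_1+\cdots+j_w=n\textrm{ and }w\leq d.$$
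Since $r<d$, the condition $w\leq d$ holds whenever $2w\leq n+1$. Let $\mathrm{ord}_p$ denote the $p$-adic valuation. We have $b_1=\frac{1}{2}$, and the von Staudt--Clausen theorem gives $\mathrm{ord}_2(b_{2^i})=-2^i$, and $\mathrm{ord}_p(b_{p-1})=-1$ for odd $p$.

For $p=2$, let $j_1, \ldots, j_w$ be the terms of the binary expansion of $n$. Then $n+1\geq 2^w\geq 2w$, and the product of the $b_{j_i}$ has valuation $-n$. For an odd prime $p\leq n+1$, write $n=a(p-1)+s$ with $a\geq 1$ and $0\leq s\leq p-2$. Take $a$ parts equal to $p-1$ and $s$ parts equal to $1$. Then
$$n+1-2(a+s)=a(p-3)+1-s\geq 0,$$
and the product has valuation $-a$. In both cases $\mathrm{ord}_p(Nm_r)\geq\lfloor n/(p-1)\rfloor$. So $m_n$ divides $Nm_r$.
\end{proof}

\begin{remark}
Proposition \ref{prop sharp} does not determine the least multiplier when $r\geq d>0$, or for a single $k$ when $r>0$, and we do not claim that $m_{r+d}/m_r$ is optimal in those cases. This concerns only the passage to ordinary cohomology: Theorems \ref{thm A} and \ref{thm B} involve no multiplier.
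\end{remark}

\end{document}
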